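\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{obs}{Observation}
\newtheorem{nota}{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Alf}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Xt}{\mathsf{X}_\theta}
\newcommand{\Xo}{\mathsf{X}_\theta^\circ}
\newcommand{\XR}{X_{\rm Rob}}
\newcommand{\MR}{M_{\rm Rob}}

\begin{document}

\title{Extended symmetries of bijective substitutive subshifts via coincidence sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bustos's theorem on the subshifts of an aperiodic, primitive, bijective substitution on $\Z^d$: the matrix of every extended symmetry is a signed permutation matrix, every automorphism is a shift composed with a permutation of the alphabet, and so $\Sym(X,\Z^d)$ is virtually $\Z^d$. The method is to compare a point with one of its own translates. A single pigeonhole argument then controls both the matrices and the automorphisms, for the minimal and the non-minimal subshift at once, with no use of recognizability, equicontinuous factors or convex geometry. The same count determines the matrices of the extended symmetries of the Robinson shift.
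\end{abstract}

\section{Preliminaries}

This section fixes the notation and recalls a few elementary facts. General background can be found in the book by Lind and Marcus \cite{LM95}, and extended symmetries are treated by Baake, Roberts and Yassawi \cite{BRY}.

Let $\Alf$ be a finite alphabet. The \textbf{shift action} of $\Z^d$ on $\Alf^{\Z^d}$ is given by $\sigma_k(x)_q=x_{q-k}$, and a \textbf{subshift} is a closed invariant set $X$. A vector $k$ is a \textbf{period} of $x$ if $\sigma_k(x)=x$. The action on $X$ is \textbf{faithful} if no $k\neq0$ is a period of all its points. We write $\|\cdot\|$ for the maximum norm and $B_r=\{q\in\Z^d:\|q\|\le r\}$.

\begin{defi}
An \textbf{extended symmetry} of $X$ with matrix $M\in\GL_d(\Z)$ is a homeomorphism $f:X\to X$ such that $f\circ\sigma_k=\sigma_{Mk}\circ f$ for all $k\in\Z^d$. These maps form the group $\Sym(X,\Z^d)$. Those with matrix $I$ are the \textbf{automorphisms}, and form the subgroup $\Aut(X,\Z^d)$.
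\end{defi}

For a faithful action, $f$ determines its matrix $\psi(f)$, and $\psi$ is a homomorphism with kernel $\Aut(X,\Z^d)$. We denote by $Q_d$ the \textbf{hyperoctahedral group}, which consists of the $2^dd!$ signed permutation matrices.

Every extended symmetry has a \textbf{radius}, by which we mean an integer $r\ge0$ such that, for all $x,y\in X$ and $p\in\Z^d$,
\begin{equation}\label{eq:radius}
\begin{aligned}
x=y\text{ on }p+B_r&\implies f(x)_{Mp}=f(y)_{Mp},\\
f(x)=f(y)\text{ on }Mp+B_r&\implies x_p=y_p.
\end{aligned}
\end{equation}
For $p=0$ this is the uniform continuity of $f$ and $f^{-1}$, and the general case follows by shifting. This is the Curtis--Hedlund--Lyndon theorem in the form of \cite{BRY}.

Fix $s=(s_1,\dots,s_d)$ with all $s_i\ge2$. Products and powers of vectors are taken coordinatewise, and $S^{(n)}=\prod_i\{0,\dots,s_i^n-1\}$. A \textbf{rectangular substitution} is a map $\theta:\Alf\to\Alf^{S^{(1)}}$. It acts on patterns and points by replacing each letter with its image, so that
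\[\theta^n(x)_{s^np+c}=\theta^n(x_p)_c\qquad(p\in\Z^d,\ c\in S^{(n)}).\]
It is \textbf{primitive} if, for all large $n$, each $\theta^n(a)$ contains every letter. It is \textbf{bijective} if each \textbf{column} $a\mapsto\theta(a)_c$ is a permutation of $\Alf$, in which case the same holds for the columns of $\theta^n$. From now on $\theta$ is primitive and bijective.

\begin{defi}
The subshift $\Xt$ is the closure of the union of the shift orbits of all $\theta$-periodic points of $\Alf^{\Z^d}$. The subshift $\Xo$ consists of the points all of whose finite patterns occur in patterns $\theta^n(a)$. We call $\theta$ \textbf{aperiodic} if the action on $\Xo$ is faithful.
\end{defi}

Neither subshift changes when $\theta$ is replaced by a power. Passing to $\theta^{|\Alf|!}$, we shall assume that \emph{the columns at the $2^d$ corners of $S^{(1)}$ are the identity}.

\begin{obs}\label{obs:fixed}
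Under this assumption $y$ and $\theta(y)$ agree on $\{-1,0\}^d$, so $\theta^n(y)$ and $\theta^{n+1}(y)$ agree on $\prod_i[-s_i^n,s_i^n-1]$. Hence $\theta^n(y)$ converges to a \textbf{fixed point} of $\theta$, which depends only on the restriction of $y$ to $\{-1,0\}^d$. In particular, the $\theta$-periodic points are fixed and are finite in number. It also follows that a point lying in $\theta^n(\Alf^{\Z^d})$ for infinitely many $n$ is fixed, since it agrees with its image on all the corresponding boxes.
\end{obs}

\begin{defi}
A point $x$ has an \textbf{$n$-grid} with \textbf{offset} $k$ if $x\in\sigma_k\theta^n(\Alf^{\Z^d})$. The \textbf{cells} of this grid are the boxes $k+s^np+S^{(n)}$, $p\in\Z^d$. Its \textbf{$j$-walls} are the hyperplanes $\{\xi\in\R^d:\xi_j=k_j-\frac12+ms_j^n\}$, $m\in\Z$, which separate the cells.
\end{defi}

The offset matters only modulo $s^n\Z^d$. Thus the points that have an $n$-grid form a compact, shift-invariant set. This set contains the fixed points, so every point of $\Xt$ has an $n$-grid for every $n$. We never need the grid to be unique.

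\begin{obs}\label{obs:minimal}
By primitivity and the existence of grids, each point of $\Xt$ contains every pattern $\theta^m(a)$, so its orbit closure contains $\Xo$. Thus $\Xo$ is a minimal subshift of $\Xt$, and if $\theta$ is aperiodic then no point of $\Xt$ has a nonzero period. Being nonempty, closed and $\theta$-invariant, $\Xo$ contains a fixed point. So each of $\Xt$ and $\Xo$ is the union of the orbit closures of the finitely many fixed points it contains.
\end{obs}

Our goal is to prove Theorems \ref{teo:aut} and \ref{teo:sym} below, which together make up the main result of Bustos \cite{Bus}. In the next three sections, $X$ stands for either $\Xt$ or $\Xo$.

\section{Coincidence sets and walls}

The underlying geometric idea is due to Bustos \cite{Bus}: two patterns $\theta^n(a)$ and $\theta^n(b)$ agree everywhere or nowhere, so a large cell cannot straddle the interface between a region where two points agree and one where they differ. To use this, one has to know that the two points have a common grid. For the special pairs of points considered in \cite{Bus}, that information comes from the uniqueness of grids (recognizability) and the resulting odometer factor. We compare instead a point with its own translate by a highly divisible vector. Such a pair trivially has a common grid, and so does its image under any extended symmetry.

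\begin{defi}
The \textbf{coincidence set} of a point $x$ and a vector $t\in\Z^d$ is
\[C_t(x)=\{q\in\Z^d:x_q=x_{q+t}\}.\]
\end{defi}

If $f$ is an extended symmetry with matrix $M$ and radius $r$, then \eqref{eq:radius}, applied to $x$ and $\sigma_{-t}(x)$, reads
\begin{equation}\label{eq:transfer}
\begin{aligned}
p+B_r\subseteq C_t(x)&\implies Mp\in C_{Mt}(f(x)),\\
Mp+B_r\subseteq C_{Mt}(f(x))&\implies p\in C_t(x).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:cells}
If $t\in s^n\Z^d$, then $C_t(x)$ is a union of cells of any given $n$-grid of $x$.
\end{lem}

\begin{proof}
Translation by $t$ takes each cell to a cell, and the patterns $\theta^n(a)$ and $\theta^n(b)$ on these two cells agree everywhere or nowhere.
\end{proof}

The next lemma is a variant of the familiar fact that a sequence in which each letter determines its neighbours is periodic.

\begin{lem}\label{lem:face}
Suppose that $x$ has no nonzero period in $\Z e_i$, and let $D\ge1$. There are $t\in D\Z^d$ and $q\in\Z^d$ such that exactly one of $q$ and $q+e_i$ lies in $C_t(x)$.
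\end{lem}

\begin{proof}
Choose a line $L=p+\Z e_i$ on which $x$ is not invariant under translation by $|\Alf|!\,De_i$. Two of the sites $p+mDe_i$, $0\le m\le|\Alf|$, carry the same letter. Their difference is $t=hDe_i$ with $1\le h\le|\Alf|$. The set $C_t(x)$ meets $L$, and it does not contain $L$ because $h$ divides $|\Alf|!$.
\end{proof}

All the geometry we need is contained in the following count.

\begin{lem}\label{lem:count}
Let $a,w\in\Z^d$ and $R\ge0$. Consider a family of hyperplanes of $\R^d$, each orthogonal to a coordinate axis, in which distinct parallel members are more than $d\|w\|+2R$ apart. Suppose that each of the points $a+\ell w$, $0\le\ell\le d$, is within distance $R$ of the family. Then there is an index $j$ such that $|w_j|\le2R$ and one of these points is within distance $R$ of a member orthogonal to $e_j$.
\end{lem}

\begin{proof}
Two of the $d+1$ points are within distance $R$ of members orthogonal to the same $e_j$. These members are at most $d\|w\|+2R$ apart, so they coincide. The $j$-th coordinates of the two points therefore differ by at most $2R$, and their difference is $w_j$ times a nonzero integer.
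\end{proof}

We can now show that an extended symmetry carries some wall of $x$ close to a wall of $f(x)$.

\begin{prop}\label{prop:walls}
Let $f\in\Sym(X,\Z^d)$ have matrix $M$, and let $x\in X$ have no nonzero period in $\Z e_i$. There is a constant $R$ with the following property. For all large $n$, and any $n$-grids of $x$ and $f(x)$, there are an index $j$ and a site $q$ such that:
\begin{enumerate}
\item[(a)] the $j$-th row of $M$ is $\pm e_i$;
\item[(b)] $q$ is at distance $\frac12$ from an $i$-wall of $x$, and $Mq$ is within distance $R$ of a $j$-wall of $f(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $r$ be a radius of $f$ and put $R=r+(r+1)\|Me_i\|$. Since $\det M=\pm1$, an index $j$ fails (a) exactly when the linear form $v\mapsto(Mv)_j$ is nonzero on the lattice $\{v\in\Z^d:v_i=0\}$. The product of finitely many nonzero forms does not vanish identically, so after scaling we find $v\in\Z^d$ with
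\begin{equation}\label{eq:v}
v_i=0,\qquad |(Mv)_j|>2R\quad\text{for every $j$ that fails (a)}.
\end{equation}
Let $n$ be any integer with $2^n>d\max(\|v\|,\|Mv\|)+2R$. The cells of an $n$-grid have sides of length at least $2^n$.

Take $t$ from Lemma \ref{lem:face}, with $D=(s_1\cdots s_d)^n$. Both $t$ and $Mt$ lie in $D\Z^d\subseteq s^n\Z^d$. By Lemma \ref{lem:cells}, $C=C_t(x)$ is a union of cells of $x$, and $C'=C_{Mt}(f(x))$ is a union of cells of $f(x)$. By the choice of $t$, there are cells $K^-$ and $K^+$ of $x$, with a common face orthogonal to $e_i$, such that $K^-\cap C=\varnothing$ and $K^+\subseteq C$. Let $u=\pm e_i$ point from $K^-$ to $K^+$.

As $v_i=0$ and $2^n>d\|v\|+2r$, there is room for $d+1$ sites $q_\ell=q_0+\ell v$, $0\le\ell\le d$, adjacent to this face and satisfying
\[q_\ell\in K^-,\qquad q_\ell+(r+1)u+B_r\subseteq K^+.\]
By \eqref{eq:transfer}, some point of $Mq_\ell+B_r$ lies outside $C'$, whereas $Mq_\ell+(r+1)Mu$ lies in $C'$. Both points belong to the cube $Mq_\ell+B_R$. This cube is therefore not contained in one cell of $f(x)$, so $Mq_\ell$ is within distance $R$ of a wall of $f(x)$.

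Lemma \ref{lem:count}, with $a=Mq_0$ and $w=Mv$, now gives an index $j$ with $|(Mv)_j|\le2R$ and a site $q=q_\ell$ satisfying (b). By \eqref{eq:v}, this $j$ satisfies (a).
\end{proof}

\section{Automorphisms and Coven's theorem}

Coven \cite{Cov} showed that, for an aperiodic bijective substitution on two letters in dimension one, the automorphisms are generated by the shift and the exchange of the letters. Larger alphabets were treated by Lema\'nczyk and Mentzen \cite{LM88} in the measurable setting; for higher dimensions, see Frank \cite{Fra} and Bustos \cite{Bus}. We deduce the general statement from part (b) of Proposition \ref{prop:walls}. The step in which the permutation is read off from the interior of a cell follows \cite{Bus}.

Let $G$ be the group of permutations of $\Alf$ that commute with every column of $\theta$, acting on points letter by letter. Recall that the corner columns of $\theta$ are the identity.

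\begin{teo}\label{teo:aut}
Let $\theta$ be aperiodic, primitive and bijective, and let $X$ be $\Xt$ or $\Xo$. Then
\[\Aut(X,\Z^d)=\{\sigma_k\circ\tau:k\in\Z^d,\ \tau\in G\}\cong\Z^d\times G,\]
and $|G|\le|\Alf|$.
\end{teo}

\begin{proof}
Let $f$ be an automorphism and let $x\in X$ be a fixed point. Then $x$ has no nonzero period, and has an $n$-grid with offset $0$ for every $n$. Apply Proposition \ref{prop:walls} for each $i$, and let $R$ be the largest of the constants. As $M=I$, (a) forces $j=i$, and (b) places an $i$-wall of $f(x)$ within $R+\frac12$ of an $i$-wall of $x$. So for all large $n$ the point $f(x)$ has an $n$-grid with offset in $B_R$. Some offset $k$ occurs for infinitely many $n$, and by Observation \ref{obs:fixed}, $z=\sigma_{-k}f(x)$ is a fixed point.

Let $r$ be a radius of $\sigma_{-k}\circ f$, and choose $n$ and $c$ with $c+B_r\subseteq S^{(n)}$. The pattern of $x=\theta^n(x)$ on $s^np+c+B_r$ depends only on the letter $x_p$. Hence so does
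\[z_{s^np+c}=\theta^n(z_p)_c,\]
and, by bijectivity, so does $z_p$. That is, $z=\tau(x)$ for a map $\tau:\Alf\to\Alf$. Every letter occurs in $z$, so $\tau$ is a permutation. Every letter occurs in $x$, so the equality $\tau\theta(x)=z=\theta\tau(x)$ shows that $\tau\in G$. By continuity, $f=\sigma_k\circ\tau$ on the orbit closure of $x$.

This orbit closure contains $\Xo$, and the restriction of $\sigma_k\circ\tau$ to $\Xo$ determines $k$ and $\tau$. Indeed, if $\sigma_k\circ\tau=\sigma_{k'}\circ\tau'$ there, then $\sigma_{k-k'}$ has finite order on $\Xo$, so $k=k'$ and then $\tau=\tau'$. Thus $k$ and $\tau$ do not depend on $x$, and $f=\sigma_k\circ\tau$ on all of $X$ by Observation \ref{obs:minimal}.

Conversely, each $\tau\in G$ permutes the fixed points and the patterns $\theta^n(a)$, so it preserves $X$. The product is direct by the uniqueness just shown. Finally, $\tau(\theta^n(a))=\theta^n(\tau(a))$, and $\theta^n(a)$ contains every letter for large $n$. So $\tau$ is determined by the single value $\tau(a)$.
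\end{proof}

\section{The extended symmetry group}

In \cite{Bus} the following theorem is proved for $\Xt$ by studying the images of quadrants under $\GL_d(\Z)$, and for $\Xo$ by a second argument with points that differ on a half-space. Cabezas \cite{Cab} recovers the minimal case within a much more general theory of constant-shape substitutions, which describes nondeterministic directions through the convex hull of the digit tile. Bustos, Luz and Ma\~nibo \cite{BLM} show that every subgroup of $Q_d$ is realized. Here both cases follow from part (a) of Proposition \ref{prop:walls}.

\begin{teo}\label{teo:sym}
Let $\theta$ be a primitive, bijective rectangular substitution on $\Z^d$, and let $X$ be $\Xt$ or $\Xo$. If the shift action on $X$ is faithful, then
\[\Sym(X,\Z^d)/\Aut(X,\Z^d)\cong\psi[\Sym(X,\Z^d)]\le Q_d.\]
If $\theta$ is aperiodic, then $\Sym(X,\Z^d)$ is virtually $\Z^d$: the shifts form a subgroup of index at most $2^dd!\,|\Alf|$.
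\end{teo}

\begin{proof}
For each $i$, some fixed point in $X$ has no nonzero period in $\Z e_i$. Otherwise a common multiple of finitely many such periods would act trivially on $X$, by Observation \ref{obs:minimal}. Proposition \ref{prop:walls} then shows that, for any $f\in\Sym(X,\Z^d)$, the matrix $\psi(f)$ has a row equal to $\pm e_i$ for every $i$. This accounts for all $d$ rows, so $\psi(f)\in Q_d$. The bound on the index follows from Theorem \ref{teo:aut}.
\end{proof}

\begin{nota}
The substitutions in \cite{Bus} are called nontrivial, which we read as aperiodic. Aperiodicity is the hypothesis stated there for $\Xo$. It is also implied by the uniqueness of grids used there for $\Xt$, because uniqueness puts every period in $\bigcap_ns^n\Z^d=\{0\}$.

This hypothesis cannot be dropped from the last assertion of Theorem \ref{teo:sym}. For $0\mapsto010$, $1\mapsto101$, the subshift $\Xt$ consists of two alternating points and the orbits of $\dots1010.0101\dots$ and $\dots0101.1010\dots$, so the action is faithful. The local rule $0010\mapsto0100$ is an automorphism that acts as $\sigma_2$ on the first of these orbits and trivially on the second. Together with the shift it generates $\Z^2$.
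\end{nota}

\section{The Robinson shift}

Nothing above depends on this section, in which we apply Lemma \ref{lem:count} to the other example of \cite{Bus}. Let $\XR$ be the space of tilings by Robinson's tiles. Its rules are invariant under the rotations and reflections of the square, and none of its points has a nonzero period. We quote the following facts from Robinson \cite{Rob} and G\"ahler, Julien and Savinien \cite{GJS}.
\begin{enumerate}
\item[(R1)] A \textbf{supertile} of order $n$ is a square pattern of side $2^n-1$. Its central tile is a cross, and the other tiles of its central row and column are arms pointing away from the centre.
\item[(R2)] Every tiling contains every supertile. The tilings all of whose finite patterns occur in supertiles form the unique minimal subshift $\MR$ of $\XR$.
\item[(R3)] A supertile of order greater than $n$ is a square array of supertiles of order $n$, separated by single rows and columns. Away from these rows and columns it has period $2^{n+1}$ in both directions.
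\end{enumerate}
By (R3) and compactness, for each $y\in\MR$ and each $n$ there is a family of rows and columns, spaced $2^n$ apart, that contains the complement of $C_t(y)$ for every $t\in2^{n+1}\Z^2$. We call them the \textbf{$n$-lines} of $y$.

\begin{prop}
If $X$ is $\XR$ or $\MR$, then $\Sym(X,\Z^2)\cong\Aut(X,\Z^2)\rtimes Q_2$.
\end{prop}

\begin{proof}
Let $f\in\Sym(X,\Z^2)$ have matrix $M$ and radius $r$. It preserves the unique minimal subshift $\MR$. Fix $i\in\{1,2\}$, put $w=-(2r+1)Me_i$, and choose $n$ with $2^n>2\|w\|+2r$. Let $x\in\MR$ have a supertile of order $n+2$ centred at the origin, and let $t=2^{n+1}e_i$.

For $0<m<2^{n+1}$, the tiles at $-me_i$ and $-me_i+t$ are arms pointing in opposite directions. In particular, the sites $q_\ell=-(1+\ell(2r+1))e_i$, $\ell=0,1,2$, lie outside $C_t(x)$. By \eqref{eq:transfer}, each point $Mq_\ell=Mq_0+\ell w$ is within distance $r$ of the complement of $C_{Mt}(f(x))$, and hence of an $n$-line of $f(x)$. Lemma \ref{lem:count} gives $|w_j|\le2r$ for some $j$, that is, $(Me_i)_j=0$. Both columns of $M$ thus lie on the axes, and $M\in Q_2$.

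Conversely, rotating or reflecting whole tilings gives a homomorphism $Q_2\to\Sym(X,\Z^2)$ that is a right inverse of $\psi$.
\end{proof}

Donoso and Sun \cite{DS} proved that every automorphism of $\MR$ is a shift, so we recover the formula $\Sym(\MR,\Z^2)\cong\Z^2\rtimes Q_2$ of \cite{Bus}. That paper also asserts, without proof, that every automorphism of $\XR$ is a shift. We neither use nor claim that assertion.

\end{document}
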